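\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,array,float,hyperref}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
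\newcommand{\rc}{\mathrm c}
\newcommand{\bi}{\mathbf i}
\newcommand{\sN}{\mathsf N}
\newcommand{\sW}{\mathsf W}
\newcommand{\tB}{\widetilde B}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\nil}{\mathrm{nil}}
\newcommand{\sgn}{\mathrm{sgn}}
\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Spin}{Spin}

\begin{document}

\title[Cuspidal character sheaves: arbitrary gradings]
{Cuspidal character sheaves on graded exceptional Lie algebras: arbitrary gradings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the cuspidal character sheaves for the unstable gradings of
exceptional Lie algebras, completing their classification in exceptional types.
The main tool is a formula, valid in all types, for the size of the Jordan
blocks of the monodromy of nearby cycle sheaves.
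\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $G$ be a simply connected semisimple group over $\C$ and let $\theta$ be an
automorphism of $G$ of order $m$. The eigenspaces $\fg_j$ of $\theta$, with
eigenvalues $\zeta_m^j=e^{2\pi\bi j/m}$, form a $\Z/m\Z$-grading of
$\fg=\operatorname{Lie}G$. The connected group $G_0=G^\theta$ acts on each of
them. Character sheaves on $\fg_1$ are the simple $G_0$-equivariant perverse
sheaves whose singular support is nilpotent. The cuspidal ones are those that
do not occur in induction from a proper $\theta$-stable parabolic subgroup.

Liu, Tsai, Vilonen and Xue~\cite{LTVX} proved that the cuspidal character
sheaves are the simple quotients of sheaves
$\cP_\chi^\dag=\IC(\cS,\cM_\chi)$, which are Fourier transforms of nearby
cycle sheaves. Liu, Vilonen and Xue~\cite{LVX} classified the gradings and the
strata $\cS$ that occur. An explicit classification therefore comes down to
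computing the local systems $\cM_\chi$. This was done for most classical
gradings in~\cite{VX1,VX2,X1}. In exceptional types it was done by
Xue~\cite[Theorem 4.1]{X2} under the hypothesis that $\theta$ is GIT stable.
The unstable gradings are deferred there to a sequel.

We remove the stability hypothesis. Put
\[
r=\dim\fg_1-\dim\fg_0 .
\]
If $r<0$ there are no cuspidal character sheaves. If $r=0$ they have nilpotent
support and are listed in~\cite{LVX}. If $r>0$, eleven unstable exceptional
gradings afford cuspidal character sheaves. Theorem~\ref{thm-main} gives every
$\cM_\chi$ for these gradings in terms of an explicit cyclotomic Hecke algebra.
Together with~\cite{LVX,X2}, this determines the cuspidal character sheaves
for all gradings of all exceptional Lie algebras.

In~\cite{VX2,X2} the Hecke relations are obtained from $b$-functions of
prehomogeneous vector spaces. We obtain them from a general result,
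Theorem~\ref{thm-jordan}, which holds for every $(G,\theta)$ and has a
case-free proof. Each character sheaf $\cF$ lies in a block in the sense of
Lusztig and Yun~\cite{LY}, and the block has a rank $k(\cF)$. We show that if
$\cF$ is cuspidal, then the largest Jordan block of the dilation monodromy on
its injective hull has size exactly $1+k(\cF)$. For $r=1$ this says that the
Hecke relation is
\[
\prod_{\cF}(z-u_\cF)^{1+k(\cF)},
\]
with distinct roots $u_\cF$. The degree of this polynomial is known, and
exceptional groups have few blocks, so a short count determines it.

The proof of Theorem~\ref{thm-jordan} follows the route of the proof of the
adjunction formula in~\cite{LTVX}, namely Beilinson's construction of nearby
cycles, hyperbolic restriction along spirals, and a duality. What we add is
the computation of weights along this route. The reduction to rank one is
modelled on~\cite{GVX,VX1,X2}. The expectation that the blocks should control
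the Hecke parameters comes from the level-rank dualities proposed by Trinh and
Xue~\cite{TX}.

Section~\ref{sec-rec} collects the results that we quote, and
\S\ref{sec-strategy} reduces the computation of $\cM_\chi$ to finding
relations. The main results are stated in~\S\ref{sec-main}, and
Theorem~\ref{thm-jordan} is proved in~\S\ref{sec-weights}. We describe the
eleven gradings in~\S\ref{sec-list}. Those with $r=2$ are treated
in~\S\ref{sec-two} and those with $r=1$ in~\S\ref{sec-one}.

\section{Recollections and notations}\label{sec-rec}

We write $\Phi_d$ for the $d$-th cyclotomic polynomial, $\mu_d$ for the cyclic
group of order $d$, and $Z_G$ for the centre of $G$. For a complex reflection
group $C$ whose distinguished reflections have order $\deg p$, we write
$\cH_{C,p}$ for the quotient of the group algebra of its braid group $B_C$ by
the relations $p(\sigma)=0$, where $\sigma$ runs over the braid reflections.
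It has dimension $|C|$ by~\cite{BMR,E}.

\subsection{Nearby cycle sheaves}
An equivariant perverse sheaf on $\fg_1$ is \emph{orbital} if its support is
nilpotent, \emph{anti-orbital} if its singular support is nilpotent, and
\emph{bi-orbital} if both hold. The functor $\dag$ of~\cite{LTVX} is composed
of the Fourier transform, Verdier duality and an identification of $\fg_{-1}$
with $\fg_1$. It is an exact anti-equivalence from orbital to anti-orbital
sheaves.

Let $x=a+n$ be the Jordan decomposition of an element of $\fg_1$ such that
$Z_{G_0}(x)^0$ is unipotent. Put
\[
\rc=G_0\cdot x,\qquad I=\pi_0(Z_{G_0}(x)),\qquad M=Z_G(a),\qquad
M'=M_{\mathrm{der}} .
\]
Let $\chi$ be an irreducible representation of $I$, viewed as a local system
on $\rc$. The pair $(\rc,\chi)$ is a \emph{nil-supercuspidal datum} if the
restriction of $\chi$ to $\rc\cap(a+\fm_1'^{\,\nil})$ defines a sum of
bi-orbital cuspidal sheaves on $\fm'_1$. In that case $Z(\fm)_0=0$, and
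$\fa=Z(\fm)_1$ has dimension $r$. Put
\[
\fa^{\reg}=\{b\in\fa\mid Z_G(b)=M\},\qquad \cS=G_0\cdot(\fa^{\reg}+n),\qquad
W=N_{G_0}(\fa)/Z_{G_0}(\fa).
\]
Let $\cK=\IC(\rc,\chi)$, and let $\cP_\chi$ be the nearby cycle sheaf at $t=0$
of the family $\IC(t\rc,\chi)$. Of the following facts, (P1)--(P3) are
Theorem~B and the adjunction formula of~\cite{LTVX}, and (P4)
is~\cite[Theorem 1.1]{LVX}.
\begin{enumerate}
\item[(P1)] The local system $\chi$ is clean. The sheaf $\cP_\chi$ is
projective and injective among orbital sheaves, and
$\cP_\chi^\dag=\IC(\cS,\cM_\chi)$ for a local system $\cM_\chi$.
\item[(P2)] The cuspidal character sheaves are the simple quotients, and also
the simple subobjects, of the sheaves $\cP_\chi^\dag$.
\item[(P3)] For every simple orbital sheaf $\cG$ we have
$\dim\Hom(\cP_\chi,\cG[i])=\dim\Hom(\cG^\dag,\cK[r+i])$, and both sides vanish
for $i\ne0$.
\item[(P4)] For given $\theta$, the group $M$ is unique up to $G_0$-conjugacy.
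\end{enumerate}
In particular, $M$ is a torus if and only if $\theta$ is stable. Moreover,
character sheaves are locally constant along $\cS$, see~\cite[\S2]{LTVX}.

\subsection{Spiral induction}\label{ssec-spiral}
Let $\lambda\in\fg_0$ be a rational cocharacter of $G_0$. For $j\in\Z$ let
$\fl_j$ be the $j$-eigenspace of $\operatorname{ad}\lambda$ in $\fg_j$. Then
$\fl=\bigoplus_j\fl_j$ is the Lie algebra of
\[
L=G^{\theta_\lambda},\qquad
\theta_\lambda=\theta\circ\Ad\exp(-2\pi\bi\lambda/m).
\]
Let $L_0=Z_{G_0}(\lambda)$. Choose $e$ in the open $L_0$-orbit of $\fl_1$, and
let $h\in\fl_0$ be the neutral element of a graded $\mathfrak{sl}_2$-triple
through $e$. A \emph{spiral datum} is a pair $\xi=(\lambda,\cC)$, where $\cC$
is the restriction to $L_0\cdot e$ of a cuspidal local system on $L\cdot e$ in
the sense of~\cite{L1}, extended by zero to $\fl_1$. By~\cite[\S4]{L2}, $\cC$
is clean and $\lambda-h/2\in Z(\fl)$. As $e$ is distinguished in $\fl$, we
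have $Z_{L_0}(e)^0=Z(L)^0$. Put
\[
k(\xi)=\dim Z(L),
\]
and let $\omega_\xi$ be the character by which $Z(L)/Z(L)^0$ acts on $\cC$.

Let $\fp_1^+$ (resp.\ $\fp_1^-$) be the sum of the eigenspaces of
$\operatorname{ad}\lambda$ in $\fg_1$ with eigenvalue $\ge1$ (resp.\ $\le1$).
It is stable under the parabolic subgroup $P_0^\pm\subset G_0$ defined by
$\pm\lambda$. Consider the inclusions $i_\pm:\fp_1^\pm\to\fg_1$, the
projections $\pi_\pm:\fp_1^\pm\to\fl_1$ and the proper maps
$b_\pm:G_0\times^{P_0^\pm}\fp_1^\pm\to\fg_1$. The spiral inductions of $\xi$ are
\[
\cI_\xi^\pm=b_{\pm*}\pi_\pm^*\cC .
\]
By~\cite[Theorem 0.6 and \S7]{LY}, every simple orbital sheaf is, up to shift,
a summand of some $\cI_\xi^+$, and it determines $(\fl_*,\cC)$ up to
$G_0$-conjugacy. The Fourier transform exchanges the two kinds of induction,
see~\cite[\S0.8]{LY}. Thus $\dag$ takes $\cI^+_\xi$ to a shift of some
$\cI^-_{\xi'}$ with $k(\xi')=k(\xi)$, and the character sheaves are the simple
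constituents of the $\cI_\xi^-$. We write $k(\cF)=k(\xi)$ if $\cF$ occurs in
$\cI_\xi^-$.

By transitivity of induction, a non-cuspidal character sheaf has $k\ge1$.
Hence \emph{every spiral datum with $k=0$ gives a cuspidal character sheaf}.
The bi-orbital cuspidal sheaves are those given by data with $k=0$ on gradings
with $r=0$, see~\cite[\S2.3]{LVX}.

\subsection{Dilations}\label{ssec-twist}
Orbital and anti-orbital sheaves are monodromic for the dilation action of
$\C^*$ on $\fg_1$. We write $\sN$ for the logarithm of the unipotent part of
this monodromy. The functor $\dag$ preserves $\sN$ up to sign.

Let $\delta$ be the order of $\theta$ in $\operatorname{Out}(G)$, and choose
$g\in Z(G_0)$ with $\Ad g=\theta^\delta$. Transport along the path
$e^{2\pi\bi\delta s/m}y$, $0\le s\le1$, from $y$ to $g\cdot y$, followed by
$g^{-1}$, is a natural automorphism of equivariant monodromic sheaves. On
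local systems on $\cS$ it is the action of a central element
$\sigma_g\in\pi_1^{G_0}(\cS)$.

The maps $b_-$ and $\pi_-$ commute with $g$ and with dilations. On $\fl_1$,
dilation by $e^{2\pi\bi s}$ is the action of $\exp(2\pi\bi s\lambda)\in L_0$.
So this automorphism acts on all constituents of $\cI^-_\xi$ by the scalar
$\tau(\xi)=\omega_\xi(g\exp(-2\pi\bi\delta\lambda/m))$, and
\begin{equation}\label{eq-tau}
\tau(\xi)^{m/\delta}=\omega_\xi\big(g^{m/\delta}\exp(\pi\bi h)\big).
\end{equation}
The opposite orientation convention inverts $\tau(\xi)$ and changes none of
the polynomials below.

\section{General strategy}\label{sec-strategy}

In this section $(\rc,\chi)$ is a nil-supercuspidal datum such that
\begin{equation}\label{eq-hyp}
\dim\chi=1\quad\text{and}\quad
\cO:=M'_0\cdot n\ \text{ is dense in }\fm_1'^{\,\nil}.
\end{equation}
This holds for stable gradings. We will see that it holds for all exceptional
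gradings with $r>0$. It implies that
$\cS=G_0\times^{N_{G_0}(\fa)}(\fa^{\reg}+\cO)$, so there is an exact sequence
\[
1\to I\to\tB_W:=\pi_1^{G_0}(\cS,x)\to B_W:=\pi_1(\fa^{\reg}/W)\to1 .
\]
Let $W_\chi\subset W$ be the stabiliser of $\chi$, and let $B_W^\chi$ and
$\tB_W^\chi$ be its preimages. For a representation $V$ of $\tB_W$, let
$V^\chi$ be its $\chi$-isotypic subspace. Call $V$ \emph{admissible} if
$\IC(\cS,V)$ is anti-orbital. Since $\IC$ preserves injections and
surjections, subquotients of admissible representations are admissible.

\begin{proposition}\label{prop-univ}\hfill
\begin{enumerate}
\item The representation $\cM_\chi$ is generated by a vector
$v\in\cM_\chi^\chi$. For every admissible $V$, evaluation at $v$ is a
bijection $\Hom(\cM_\chi,V)\to V^\chi$.
\item We have $\dim\cM_\chi=|W|$.
\end{enumerate}
Consequently $\cM_\chi$ is induced from the cyclic $\tB_W^\chi$-module
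$\cM_\chi^\chi$, which has dimension $|W_\chi|$.
\end{proposition}

When $\cS$ is open, part (2) is obtained by Morse theory in~\cite{GVX,VX2}.

\begin{proof}
(1) For $V$ simple and admissible, (P3) and cleanness give
$\dim\Hom(V,\cM_\chi)=\dim V^\chi$. Verdier duality gives
$\cM_\chi^*\cong\cM_{\chi^*}$, so also $\dim\Hom(\cM_\chi,V)=\dim V^\chi$. By
(P1) both sides are additive in exact sequences, so this equality holds for
all admissible $V$. The head of $\cM_\chi$ is
$\bigoplus_V V^{\oplus\dim V^\chi}$, summed over the simple admissible $V$. By
the density theorem it is generated by one $\chi$-isotypic vector. Any lift
$v\in\cM_\chi^\chi$ of this vector generates $\cM_\chi$. Evaluation at $v$ is
then injective, hence bijective.

(2) Let $\cK'=\IC(\cO,\chi)$ and let $\Lambda'$ be its characteristic cycle.
It is stable under dilations of either factor, and it lies in
$\fm_1'^{\,\nil}\times\fm_{-1}'^{\,\nil}$ because $\cK'$ is bi-orbital.
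Applying (P1) and (P3) to $M'$ gives $\cK'^\dag\cong\cK'$. So the Fourier
transform of $\cK'$ has generic rank one on the irreducible variety
$\fm_{-1}'^{\,\nil}$. Put $\fa^*=Z(\fm)_{-1}$. The slice $\fm_1$ is
transversal to the $G_0$-orbits along $ta+\fm_1'^{\,\nil}$, so the
characteristic cycle of $\IC(t\rc,\chi)$ is
\[
\Lambda_t=G_0\times^{Z_{G_0}(\fa)}\big((\{ta\}\times\fa^*)+\Lambda'\big)
\subset\fg_1\times\fg_{-1}.
\]
Its second projection lies in the closure $\overline\Xi$ of
$\Xi=G_0\times^{N_{G_0}(\fa)}(\fa^{*,\reg}+\fm_{-1}'^{\,\nil})$. Over the open
subset $\Xi\subset\overline\Xi$ it equals
\[
G_0\times^{N_{G_0}(\fa)}\sum_{w\in W}
\big((\{t\,wa\}\times\fa^{*,\reg})+w\Lambda'\big).
\]
Hence $\lim_{t\to0}\Lambda_t$ lies over $\overline\Xi$ and contains the
conormal variety of $\overline\Xi$ with multiplicity $|W|$. This limit is the
characteristic cycle of $\cP_\chi$ by~\cite{Gi}, and therefore also that of
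its Fourier transform by~\cite{Bry}. So the generic rank of $\cP^\dag_\chi$ is
$|W|$.

The last assertion follows from Clifford theory.
\end{proof}

Thus, to identify $\cM_\chi^\chi$ with a Hecke algebra of $W_\chi$, it is
enough to check that the defining relations hold on it. They can be checked on
Levi subgroups, as follows. For $b\in\fa$, the group
$G_b=Z_G(b)_{\mathrm{der}}$ is simply connected and contains $M'$. The
restriction of $\chi$ defines a nil-supercuspidal datum for $G_b$
satisfying~\eqref{eq-hyp}, with $\fa$ replaced by $\fa\cap\fg_b$. Let $\cS_b$
be its stratum and $\tB_b$ the equivariant fundamental group of $\cS_b$. The
map $y\mapsto b+y$, for small $y\in\cS_b$, gives a homomorphism
$\tB_b\to\tB_W$, defined up to conjugacy.

\begin{lemma}\label{lem-descent}
The restriction to $\tB_b$ of an admissible representation is admissible.
\end{lemma}

\begin{proof}
Let $\cF=\IC(\cS,V)$ be anti-orbital and let $y\in\fg_{b,1}$ be close to $0$.
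If $(b+y,\eta)$ lies in the singular support of $\cF$, then $\eta$ is
nilpotent and commutes with $b+y$. Hence $\eta\in\fg_{b,-1}$. So
$b+\fg_{b,1}$ is non-characteristic near $b$, and the restriction $\cF'$ of
$\cF$ to it is a shifted perverse sheaf with nilpotent singular support. Since
$\eta$ is nilpotent and commutes with $y$, we have $\langle y,\eta\rangle=0$.
So $\cF'$ is constant along rays, and it agrees near the origin with an
anti-orbital sheaf on $\fg_{b,1}$. The stratum $\cS_b$ is open in the support
of that sheaf, so $\IC(\cS_b,V)$ is a subquotient of it.
\end{proof}

\section{Main results}\label{sec-main}

\subsection{Jordan blocks}
The first result needs no assumption on the type of $G$, on $r$, or on $\chi$.
By (P1), every indecomposable summand of $\cP_\chi^\dag$ has a unique simple
subobject.

\begin{theorem}\label{thm-jordan}
Let $(\rc,\chi)$ be a nil-supercuspidal datum. Let $\mathcal Q$ be an
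indecomposable summand of $\cP_\chi^\dag$ with simple subobject $\cF$, and put
$k=k(\cF)$. Then $\sN^k\neq0$ and $\sN^{k+1}=0$ on $\mathcal Q$.
\end{theorem}

\begin{corollary}\label{cor-one}
Suppose that $r=1$ and that~\eqref{eq-hyp} holds. Let $\sigma\in\tB_W^\chi$
lift a generator of $B_W^\chi\cong\Z$. Then
$\cM_\chi^\chi\cong\C[z]/(R_\chi)$, with $\sigma$ acting by $z$, where
\[
R_\chi(z)=\prod_\cF(z-u_\cF)^{1+k(\cF)},\qquad \deg R_\chi=|W_\chi|.
\]
The product is over the character sheaves $\cF=\IC(\cS,V)$ with $V^\chi\ne0$.
The number $u_\cF$ is the eigenvalue of $\sigma$ on the line $V^\chi$, and
these numbers are pairwise distinct. If $g$ generates $W_\chi$ and
$\sigma=\sigma_g$, then $u_\cF=\tau(\xi)$ whenever $\cF$ occurs in $\cI_\xi^-$.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop-univ}, $\cM_\chi^\chi\cong\C[z]/(R_\chi)$ with
$\deg R_\chi=|W_\chi|$. The distinct roots of $R_\chi$ correspond to the
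sheaves $\cF$, and also to the indecomposable summands of $\cM_\chi$. Since
$I$ is finite, a nonzero power of $\sigma$ is a power of the dilation loop. So
the multiplicity of a root is the order of nilpotency of $\sN$ on the
corresponding summand, which is given by Theorem~\ref{thm-jordan}. The last
claim follows from~\S\ref{ssec-twist}.
\end{proof}

\begin{remark}
This accounts for all the exponents in the rank one entries
of~\cite[Theorem 4.1]{X2}. For instance, the relation
$\Phi_1^9\Phi_2^9\Phi_3\Phi_5\Phi_6^3$ found there for $E_8$ and $m=15$ comes
from blocks of ranks $8,8,0,0,2$.
\end{remark}

\subsection{Nearby cycle sheaves in exceptional types}
As in~\cite{X2}, the exceptional types are $G_2$, ${}^3D_4$, $F_4$, $E_6$,
${}^2E_6$, $E_7$, $E_8$, where the superscript is $\delta$. We describe $M$ by
the characteristic polynomial of $\theta$ on $Z(\fm)$, followed by the type of
$(M',\theta)$. Here $X[l]$ stands for $l$ factors permuted cyclically by
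$\theta$, on each of which $\theta^l$ has type $X$. We write $\kappa$ for a
faithful character of $Z_G$.

\begin{theorem}\label{thm-main}
Let $(G,\theta)$ be of exceptional type, not stable, and with $r>0$. If
$\fg_1$ affords a cuspidal character sheaf, then $(G,m)$ is one of the eleven
pairs in Table~\ref{tab-main}. Each pair comes from exactly one such $\theta$
up to conjugacy. The table lists the $W$-orbits of nil-supercuspidal $\chi$,
and
\[
\cM_\chi\cong\C[\tB_W]\otimes_{\C[\tB_W^\chi]}
\big(\C_\chi\otimes\cH_{W_\chi,p}\big).
\]
We have $r=2$ for the first three gradings and $r=1$ for the others.
\end{theorem}

\begin{table}[H]
\centering\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{llllll}
\hline\hline
$(G,m)$&$M$&$I$&$\chi$&$W_\chi$&$p$\\\hline\hline
$(E_6,2)$&$\Phi_2^2\cdot A_2[2]$&$\mu_2^2\times Z_G$&$\chi_0\kappa,\ \chi_0\kappa^{-1}$&$W_{G_2}$&$\Phi_1^2$\\
&&&$\chi_1\kappa,\ \chi_1\kappa^{-1}$&$\mu_2^2$&$\Phi_1^2$\\\hline
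$(E_7,3)$&$\Phi_3^2\cdot A_1[3]$&$\mu_3^2\times Z_G$&$\chi_0\kappa$&$G_5$&$\Phi_1^3$\\
&&&$\chi_1\kappa$&$\mu_3^2$&$\Phi_1^3$\\\hline
$(E_7,4)$&$\Phi_4^2\cdot A_1^3$&$\mu_2^2\times Z_G$&$\chi_0\kappa$&$G_8$&$\Phi_2^4$\\\hline\hline
$({}^2E_6,10)$&$\Phi_2\Phi_{10}\cdot A_1$&$\mu_2$&$\sgn$&$\mu_5$&$\Phi_1^5$\\\hline
$(E_7,8)$&$\Phi_8\cdot A_1[2]A_1$&$\mu_2^2$&$\sgn\boxtimes\sgn$&$\mu_8$&$\Phi_1^8$\\\hline
$(E_7,10)$&$\Phi_2\Phi_{10}\cdot{}^2A_2$&$\mu_2\times Z_G$&$\sgn$&$\mu_{10}$&$\Phi_1^8\Phi_4$\\
&&&$\sgn\cdot\kappa$&$\mu_{10}$&$\Phi_1^5\Phi_2^5$\\\hline
$(E_7,12)$&$\Phi_{12}\cdot A_1[3]$&$Z_G$&$\kappa$&$\mu_{12}$&$\Phi_1^5\Phi_2^5\Phi_6$\\\hline
$(E_8,9)$&$\Phi_9\cdot A_2$&$\mu_3$&faithful&$\mu_9$&$\Phi_1^9$\\\hline
$(E_8,12)$&$\Phi_{12}\cdot{}^3D_4$&$S_3$&$\sgn$&$\mu_{12}$&$\Phi_1^9\Phi_2\Phi_6$\\\hline
$(E_8,14)$&$\Phi_2\Phi_{14}\cdot A_1$&$\mu_2$&$\sgn$&$\mu_{14}$&$\Phi_1^9\Phi_2^5$\\\hline
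$(E_8,18)$&$\Phi_{18}\cdot{}^2A_2$&$\mu_2$&$\sgn$&$\mu_{18}$&$\Phi_1^9\Phi_2^5\Phi_3\Phi_6$\\\hline\hline
\end{tabular}
\medskip
\caption{The unstable gradings with $r>0$}\label{tab-main}
\end{table}

The formula uses a splitting $\tB_W^\chi\cong B_W^\chi\ltimes I$, chosen as
follows.
\begin{itemize}
\item If $r=2$, then $\tB_W=\tB_H\times Z_G$, where $\tB_H$ is the group
attached to the stable grading of order $m$ of a subgroup $H$ of type $G_2$ or
$F_4$, see~\S\ref{sec-two}. We split $\tB_H$ by a Kostant slice, and take
$\chi_0=1$ and $\chi_1$ as in~\cite{X2}.
\item If $r=1$, the generator is $\sigma_g$. The choice of $g$ affects $p$
only for $(E_7,12)$, where it is fixed in~\S\ref{ssec-e7}. The other choice
replaces $\Phi_6$ by $\Phi_3$.
\end{itemize}

\subsection{Cuspidal character sheaves}
By (P2) and Clifford theory, Theorem~\ref{thm-main} has the following
consequence.

\begin{corollary}
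For the gradings in Table~\ref{tab-main}, the cuspidal character sheaves are
the pairwise non-isomorphic sheaves
\[
\IC\big(\cS,\ \C[\tB_W]\otimes_{\C[\tB_W^\chi]}(\C_\chi\otimes\rho)\big),
\]
where $\chi$ is as in the table and $\rho\in\operatorname{Irr}\cH_{W_\chi,p}$.
For the eight gradings with $r=1$ their numbers are, in order,
$1,1,5,4,1,4,2,6$.
\end{corollary}

\section{Weights of nearby cycle sheaves}\label{sec-weights}

This section contains the proof of Theorem~\ref{thm-jordan}. We use mixed
Hodge modules~\cite{S}, with coefficients in a cyclotomic field over which
$\chi$ and $\cC$ are defined. Equivariant categories are formed, as usual, by
approximating classifying spaces. All $\Hom$ and $\Ext$ groups are those of
the underlying sheaves, with their mixed Hodge structures.

A complex is pure of weight $w$ if its $i$-th cohomology is pure of weight
$w+i$. This is unaffected by the operations $[2j](j)$, so we ignore them. The
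local systems $\chi$ and $\cC$ have finite monodromy, and we give them weight
$0$. Then $\cK$ is pure of weight $w=\dim\rc$, and $\cI_\xi^\pm$ is pure of
weight $0$.

The family $\IC(t\rc,\chi)$ is equivariant under simultaneous dilation of
$\fg_1$ and of $t$. So the monodromy of its nearby cycles is the dilation
monodromy up to inversion, cf.~\cite{Ve}. By~\cite{S}, it follows that
\begin{equation}\label{eq-mon}
\text{the weight filtration $\sW_\bullet\cP_\chi$ is the monodromy filtration
of $\sN$ centred at $w$.}
\end{equation}
Fix a spiral datum $\xi=(\lambda,\cC)$ and put $k=k(\xi)$.

\begin{lemma}\label{lem-hyp}
There is an $L_0$-equivariant isomorphism of mixed complexes
$\pi_{+!}i_+^*\cP_\chi\cong\pi_{-*}i_-^!\cK$ on $\fl_1$.
\end{lemma}

\begin{proof}
Let $d>0$ be sufficiently divisible and put
$\gamma(s)=s^{-d}\Ad(s^{d\lambda})\in GL(\fg_1)$. Let $\widetilde\cK$ be the
pullback of $\cK$ under $\fg_1\times\C^*\to\fg_1$,
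$(y,t)\mapsto\gamma(t)y$. Since $\cK$ is $G_0$-equivariant and $t^{d\lambda}$
is central in $L_0$, this is the family $\IC(t^d\rc,\chi)$ with its
$L_0$-equivariant structure. Its nearby cycle sheaf is $\cP_\chi$, with
unipotent monodromy.

Let $\C=\cJ_1\subset\cJ_2\subset\cdots$ be the standard unipotent variations
on $\C^*$, where $\cJ_q$ has a single Jordan block of size $q$. Put
$\cF_q=j_*(\widetilde\cK\otimes\cJ_q)$, where
$j:\fg_1\times\C^*\to\fg_1\times\C$. By Beilinson's construction~\cite{B},
the inductive system $\cF_q|_{t=0}$ is essentially constant with value
$\cP_\chi$.

The complex $\cF_q$ is monodromic for the action
$s\cdot(y,t)=(\gamma(s)y,s^{-1}t)$. The fixed locus of this action is
$\fl_1\times\{0\}$, the attracting locus is $\fp_1^+\times\{0\}$, and the
repelling locus is $\fp_1^-\times\C$. The change of variables
$(y,t)\mapsto(\gamma(t)y,t)$ preserves $\fp_1^-\times\C^*$ and its projection
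to $\fl_1$. It turns $\widetilde\cK\otimes\cJ_q$ into $\cK\boxtimes\cJ_q$.
Braden's theorem~\cite{Br} therefore gives
\[
\pi_{+!}i_+^*(\cF_q|_{t=0})\cong
\pi_{-*}i_-^!\cK\otimes R\Gamma(\C^*,\cJ_q).
\]
Braden's morphism is built from adjunctions, so it respects the mixed and the
equivariant structures. The system $R\Gamma(\C^*,\cJ_q)$ is essentially
constant with value $\C$, and the lemma follows.
\end{proof}

\begin{lemma}\label{lem-dual}
Let $S=(\C^*)^k$, and let $F$ be an $S$-equivariant mixed complex on a point,
with dual $F^\vee$. If $H_S^*(F)$ is finite dimensional, then
$H^i_S(F^\vee)\cong H_S^{-i-k}(F)^*(k)$.
\end{lemma}

\begin{proof}
Fix $i$ and take $q\gg0$. Let $E=(\C^q\setminus0)^k$ and let $X=E/S$, a smooth
projective variety of dimension $d=k(q-1)$. Poincar\'e duality gives
\[
H^i_S(F^\vee)=H^i(X,F^\vee)=H^{2d-i}(X,F)^*(-d).
\]
Consider the spectral sequence
$H_S^*(F)\otimes H^*(E)\Rightarrow H^*(X,F)$. The cohomology of $E$ lies in
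degrees divisible by $2q-1$, and $H_S^*(F)$ is bounded. So the spectral
sequence degenerates, and only $H^{k(2q-1)}(E)=\C(-kq)$ contributes in degree
$2d-i$. Hence $H^{2d-i}(X,F)=H_S^{-i-k}(F)(-kq)$.
\end{proof}

\begin{proposition}\label{prop-pure}
The graded space $\Ext^*_{G_0}(\cP_\chi,\cI_\xi^+)$ is pure of weight $-w-k$.
\end{proposition}

\begin{proof}
Let $F$ be the stalk at $e$ of the complex in Lemma~\ref{lem-hyp}, and let
$R=Z_{L_0}(e)$. Adjunction and the cleanness of $\cC$ give
\[
\Ext_{G_0}^*(\cP_\chi,\cI_\xi^+)=\Ext^*_R(F,\cC_e),\qquad
\Ext_{G_0}^*(\cI_\xi^-,\cK)=\Ext^*_R(\cC_e,F).
\]

We claim that the second space is finite dimensional and pure of weight $w$.
Decompose $\cI_\xi^-$ into shifted pure Hodge modules with strict support. By
(P3), a character sheaf $\cF$ with $\Ext^*(\cF,\cK)\ne0$ embeds in
$\cP_\chi^\dag$, so its support is $\overline\cS$. Thus only the summands
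$\cF$ with strict support $\overline\cS$ contribute. On $\cS$ these are
shifted pure variations of Hodge structure, so $\cF_x$ is pure of weight $0$.
Since $\chi$ is clean and $Z_{G_0}(x)^0$ is unipotent, the contribution of
$\cF$ is $\Hom_I(\cF_x,\chi[w])$. This proves the claim.

The torus $S=R^0=Z(L)^0$ has rank $k$ and is central in $R$. So the transfer
$y\mapsto y^{[R:S]}$ is a surjective homomorphism $R\to S$ with finite kernel.
Let $F'$ be the complex of invariants of this kernel in $F\otimes\cC_e^*$. The
two spaces above are $H_S^*(F'^\vee)$ and $H_S^*(F')$. By
Lemma~\ref{lem-dual}, $H^i_S(F'^\vee)$ is pure of weight
$-(w-i-k)-2k=-w-k+i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-jordan}]
Write $\mathcal Q=P^\dag$, where $P$ is an indecomposable summand of
$\cP_\chi$. The simple head of $P$ is a summand of
$\cG={}^p\!H^j(\cI_\xi^+)$ for some $j$ and some $\xi$ with $k(\xi)=k$. By
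Proposition~\ref{prop-pure} and the decomposition theorem,
$\Hom(\cP_\chi,\cG)$ is pure of weight $j-w-k$.

On the other hand, $\Hom(\operatorname{gr}^\sW_i\cP_\chi,\cG)$ is pure of
weight $j-i$. Hence the weights of $\Hom(\sW_{w+k-1}\cP_\chi,\cG)$ are greater
than $j-w-k$, and those of $\Hom(\cP_\chi/\sW_{w+k}\cP_\chi,\cG)$ are smaller.
It follows that every nonzero map $\cP_\chi\to\cG$ vanishes on $\sW_{w+k-1}$
and does not vanish on $\sW_{w+k}$.

By~\eqref{eq-mon}, the filtration $\sW$ is compatible with direct sum
decompositions of the perverse sheaf $\cP_\chi$. Apply the last statement to
the map from $\cP_\chi$ onto the head of $P$. We get $\sW_{w+k}P=P$ and
$\sW_{w+k-1}P\ne P$. By~\eqref{eq-mon} again, $\sN^k\ne0$ and $\sN^{k+1}=0$ on
$P$, and hence on $\mathcal Q$.
\end{proof}

\section{The unstable gradings}\label{sec-list}

The classification of the gradings that afford cuspidal character sheaves is
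due to~\cite{LVX}. Here we derive the part of it that we use, together with
the groups $I$ and $W$.

\subsection{Spiral data with $k=0$}
Such a datum is given by an automorphism $\theta_\lambda$ with semisimple
fixed group $L$, and a cuspidal local system on an orbit $L\cdot e$. Then
$\theta=\theta_\lambda\circ\Ad\exp(\pi\bi h/m)$. This has order $m$ exactly
when $\theta_\lambda^m=\Ad\exp(\pi\bi h)$. Write
$\fg=\bigoplus_j\C^{2j+1}\otimes U_j$ as an $\mathfrak{sl}_2$-module, and let
$U_j[\epsilon]$ be the $\epsilon$-eigenspace of $\theta_\lambda$. Counting the
eigenvalues of $\theta$ along each $\mathfrak{sl}_2$-string gives
\begin{equation}\label{eq-r}
r=\sum_j\big(\dim U_j[\zeta_m^{j+1}]-\dim U_j[\zeta_m^{-j}]\big).
\end{equation}

Table~\ref{tab-zero} lists all these data, by~\cite{L1}, in the types that we
need. The types ${}^2A_4$ and ${}^2D_4$ have none. A dash means that
$\theta^m\ne1$. The element $e$ is regular in the factors of type $A$. It has
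Jordan type $(4,2)$, $(7,3)$, $(7,5,3,1)$ in $Sp_6$, $D_5$, $D_8$
respectively. Otherwise it is $G_2(a_1)$, $F_4(a_3)$, $E_6(a_3)$, $E_7(a_5)$
or $E_8(a_7)$.

\begin{table}[H]
\centering\small
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{llll|llll}
\hline\hline
Type&$L$&$m$&$r$&Type&$L$&$m$&$r$\\\hline\hline
$A_{q-1}$&$SL_q$&$1<m\mid q$&$1$&$E_7$&$E_7$&$10,12$&$0,0$\\
&&otherwise&$0$&&$A_5A_2$&&$-,1$\\
${}^2A_2$&$SL_2$&$6,10,18$&$1,0,0$&&$A_3^2A_1$&&$1,-$\\
${}^2A_5$&$Sp_6$&$6$&$2$&$E_8$&$E_8$&$12,14,18$&$0,0,0$\\
&$SL_2\times SO_4$&&$2$&&$D_8$&&$2,0,0$\\
$B_2$&$SL_2^2$&$4$&$1$&&$E_7A_1$&&$1,0,0$\\
${}^3D_4$&$G_2$&$3,6,12$&$2,2,0$&&$E_6A_2$&&$2,-,1$\\
&$SO_4$&&$-,2,1$&&$D_5A_3$&&$2,-,-$\\
${}^2E_6$&$F_4$&$6$&$3$&&$A_4^2$&&$-,-,-$\\
&$A_2^2$&&$3$&&$A_5A_2A_1$&&$1,-,1$\\\hline\hline
\end{tabular}
\medskip
\caption{Spiral data with $k=0$}\label{tab-zero}
\end{table}

The values of $r$ follow from~\eqref{eq-r} on restricting $\fg$ to $L$. For
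example, in $E_8$ the vectors $(\dim U_j[\epsilon])_{j=1,\dots,5}$ are
\begin{align*}
A_5A_2A_1:&\quad (3,2,1,1,1),\ (1,2,2,1,0),\ (2,1,2,1,1),\ (1,2,1,1,1)\\
&\qquad\text{for }\epsilon=1,\ \zeta_6^{\pm1},\ \zeta_3^{\pm1},\ -1,\\
D_5A_3:&\quad(3,2,3,1,1),\ (2,3,2,2,1)\quad\text{for }\epsilon=\pm1,\ \pm\bi .
\end{align*}
The data with $L=E_6A_2$, $E_7A_1$, $D_8$, $E_8$ arise from these two by
keeping $e$ and taking powers of $\theta_\lambda$.

\subsection{The list of gradings}\label{ssec-list}
Let $\theta$ be as in Theorem~\ref{thm-main}, with a nil-supercuspidal datum.
Then $1\ne M'\ne G$, and $M'$ has a spiral datum with $k=r=0$.

If $m=2$, the only unstable exceptional grading with $r>0$ is the one of $E_6$
with $\fg_0$ of type $A_5A_1$. In $E_8$, the unstable gradings of order $3$
have $\dim\fg_0\ge86$, and those of order $4$ have
$\dim\fg_0\ge64\ge\dim\fg_1$. So they have $r\le0$.

In the remaining cases we use that $M$ is the centraliser of a
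$\zeta_m$-eigenspace, that is, a $\Phi_m$-split Levi subgroup in the sense
of~\cite{BMM}. The minimal such subgroups are conjugate. The others correspond
to the parabolic subgroups of the relative Weyl group of a minimal one, which
is a complex reflection group~\cite{LS}. Those with $Z(\fm)_0=0$ and
$1\ne M'\ne G$ have the following $M'$, listed after the value of $m$.

\begin{center}\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l>{\raggedright\arraybackslash}p{13cm}}
\hline\hline
${}^3D_4$&$\mathbf3$: $A_2$;\quad $\mathbf6$: ${}^2A_2$\\\hline
$F_4$&$\mathbf3$: $A_2$;\quad $\mathbf4$: $B_2$;\quad $\mathbf6$: ${}^2A_2$\\\hline
$E_6$&$\mathbf3$: $A_2$, $A_2^2$, ${}^3D_4$;\quad $\mathbf6$: ${}^2A_2$, $A_2[2]$\\\hline
${}^2E_6$&$\mathbf4$: $A_3$;\quad $\mathbf6$: ${}^2A_2$, $({}^2A_2)^2$, ${}^3D_4$;\quad $\mathbf{10}$: $A_1$\\\hline
$E_7$&$\mathbf3$: $A_1[3]$, $A_1[3]A_2$, $A_5$;\quad $\mathbf4$: $A_1^3$, ${}^2D_4A_1$;\quad
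$\mathbf6$: $A_1[3]$, ${}^2A_2$, $A_1[3]\,{}^2A_2$, ${}^2A_5$, ${}^3D_4$;\quad
$\mathbf8$: $A_1[2]A_1$;\quad $\mathbf{10}$: ${}^2A_2$;\quad $\mathbf{12}$: $A_1[3]$\\\hline
$E_8$&$\mathbf5$: $A_4$;\quad
$\mathbf6$: ${}^2A_2$, $({}^2A_2)^2$, ${}^3D_4$, ${}^2A_2\,{}^3D_4$, ${}^2E_6$;\quad
$\mathbf8$: $A_1[4]$, ${}^2D_4$;\quad $\mathbf9$: $A_2$;\quad $\mathbf{10}$: ${}^2A_4$;\quad
$\mathbf{12}$: ${}^2A_2[2]$, ${}^3D_4$;\quad $\mathbf{14}$: $A_1$;\quad $\mathbf{18}$: ${}^2A_2$\\\hline\hline
\end{tabular}
\end{center}

A factor $X[l]$ has the same sheaves as $X$ with a grading of order $m/l$.
Discarding the entries that have no datum with $r=0$ in Table~\ref{tab-zero}
leaves exactly the rows of Table~\ref{tab-main} with $m\ge3$.

In each of these cases Table~\ref{tab-zero} determines $\theta|_{M'}$ up to
conjugacy. So $\theta$ is determined up to an element of the torus
$Z(M)/Z_G$. The map $1-\theta$ is surjective on this torus, so $\theta$ is
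unique up to conjugacy. The eleven gradings exist by the following
constructions.
\begin{enumerate}
\item[(a)] Let $n$ be of type $2A_2$ in $E_6$, or of type $(3A_1)''$ in $E_7$,
with neutral element $h_n$. It is even, and it is regular in a Levi subgroup
$M$. Its reductive centraliser is $H\times Z_G$, where $H=G_2$, resp.\ $F_4$,
has maximal torus $Z(M)^0$; see~\cite[\S13.1]{C}. Take
$\theta=\Ad(t\exp(\pi\bi h_n/m))$, where $t\in H$ defines the stable grading
of order $m$ of $H$. This gives $(E_6,2)$ and $(E_7,m)$ for $m=3,4,8,12$. For
$(E_6,2)$ it also identifies $M$, by (P4).
\item[(b)] For $({}^2E_6,10)$, $(E_8,9)$ and $(E_8,14)$, take the grading in
which $\fg_1$ contains a regular nilpotent element. Its Kostant
slice~\cite{P} contains a regular element $a+n$ with $a\ne0$. Then $M=Z_G(a)$
is as in the table, and $n$ is regular in $\fm'$.
\item[(c)] For $(E_7,10)$, $(E_8,12)$ and $(E_8,18)$, take an entry with $r=1$
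in Table~\ref{tab-zero}. No stable grading has these values of $m$ and $r$,
by~\cite{RLYG}.
\end{enumerate}

\subsection{The groups $I$ and $W$}\label{ssec-groups}
For $(E_6,2)$ and $(E_7,3)$, the space $\fm'_1$ is the adjoint representation
of $SL_3$, resp.\ $SL_2$, and $\cO$ is the regular nilpotent orbit. In the
other cases $\cO$ is open in $\fm'_1$.

In cases (a) and (b), $n$ is regular in $\fm$, so $I=Z(M)^\theta$. Its order
is $\det(1-\theta\mid Z(\fm))$ in case (b), and $|Z_G|$ times this in case
(a). The character $\chi$ is nil-supercuspidal exactly when it is faithful on
the cyclic factor of $Z(M')^\theta$ attached to each $\theta$-orbit of simple
factors. We have $Z(M')^\theta=Z_G$ for $(E_6,2)$ and $(E_7,3)$. Otherwise,
comparing orders gives $I=Z(M')^\theta$. In $E_7$ the group $Z_G$ is generated
by $(-1,-1,-1)\in M'=SL_2^3$. In particular, $\chi$ is trivial on $Z_G$ for
$(E_7,8)$.

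In case (c), the order of $M^\theta/M'_0$ divides
$\det(1-\theta\mid Z(\fm))$. So $M^\theta=M'_0$ in $E_8$, and
$M^\theta=M'_0\times Z_G$ in $E_7$. For ${}^2A_2$, the torus $M'_0$ acts on
the line $\fm_1'$ with weight $2$. For ${}^3D_4$, the group $M'_0=GL_2$ acts
on binary cubics. The stabiliser of $n$ is $\mu_2$, resp.\ $S_3$, and the
cuspidal character is $\sgn$. This gives the columns $I$ and $\chi$ of
Table~\ref{tab-main}, and it proves~\eqref{eq-hyp}.

Suppose that $r=1$. Then $W$ is cyclic, and it contains the image
$\mu_{m/\delta}$ of $\langle g\rangle$. For $(E_8,12)$ it lies in
$N_G(M)/M\cong W_{F_4}$, so $W=\mu_{12}$. In the other cases only one
fundamental invariant of $G$ can be nonzero on $\fg_1$, and $|W|$ divides its
degree. This degree is $m/\delta$, except for $(E_8,9)$, where it is $18$. In
that case $W=\mu_{18}$ by~\cite{P}. The element $-1\in W$ inverts $Z(M)$, so
it exchanges the two faithful characters of $I$. We conclude that
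\begin{equation}\label{eq-gen}
\text{$W_\chi$ is generated by $g$ for all gradings in Table~\ref{tab-main}
with $r=1$.}
\end{equation}

\section{Unstable gradings with \texorpdfstring{$r=2$}{r=2}}\label{sec-two}

These three gradings come from construction (a). The nonzero weights of
$Z(M)^0$ on $\fg$ are the roots of $H$. So $\fa^{\reg}$ is the regular part of
a Cartan subspace for the stable grading of $H$. Up to a unipotent group, the
stabiliser of $n$ in $N_{G_0}(\fa)$ is $N_{H_0}(\fa)\times Z_G$. Hence $W$ is
the little Weyl group of $H$, and the map $y\mapsto y+n$ gives
\[
I=I_H\times Z_G,\qquad\tB_W=\tB_H\times Z_G .
\]
The $W$-orbits of characters of $I_H$ and their stabilisers are given
in~\cite[Theorem 4.1]{X2}.

Let $s\in W$ be a distinguished reflection and let $b$ be a generic point of
its hyperplane. Put $H_b=Z_H(b)_{\mathrm{der}}$. By~\cite[\S\S3, 5, 6]{X2},
$s$ has order $m$, and $H_b$ is $SL_m$ for $m=2,3$ and $\Spin_5$ for $m=4$.
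The group $I_s=I_H\cap H_b$ is the centre of $H_b$, and these groups generate
$I_H$. The Kostant splitting sends a braid reflection of $s$ to an element
$\sigma$ of the fundamental group attached to $H_b$, see~\cite[\S2.5]{VX1}.

By Lemma~\ref{lem-descent} and Proposition~\ref{prop-univ}(1) for $G_b$, the
action of $\sigma$ on $\cM_\chi^\chi$ is annihilated by the polynomial $R$
that Corollary~\ref{cor-one} attaches to $G_b$. Factors of $G_b$ contained in
$M'$ contribute only a bi-orbital external tensor factor, so we may discard
them when computing $R$.

\subsection{Types $(E_6,2)$ and $(E_7,3)$}
The group $G_b$ is $H_b\times M'$ if the roots of $H_b$ are long, and $SL_6$
if they are short. So we may replace $G_b$ by $SL(\C^m\otimes\C^q)$ with $q=1$
or $q=6/m$. Here $H_b=SL_m$ and $n$ is regular in $\mathfrak{sl}_q$. Note that
$m$ is a prime not dividing $q$. The automorphism $\theta$ is inner on $G_b$,
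since the outer involutions of $SL_6$ have $r\ne1$. It is induced by
$g=t\otimes\exp(\pi\bi h_n/m)$, where $t\in SL_m$ satisfies
$t^m=(-1)^{m-1}$. We can choose $t$ so that $\sigma=\sigma_g$.

Suppose that $\chi|_{I_s}=1$. Then $\chi$ has order $q$ on the centre of
$SL_{mq}$. The spiral data with this central character have $L=S(GL_q^m)$,
see~\cite[\S0.7]{LY}. So $k=m-1$, $R=(z-\tau)^m$ and $\tau^q=1$. We have
$g^m\exp(\pi\bi h)=t^m\in I_s$, so $\tau^m=1$ by~\eqref{eq-tau}. Hence
$R=(z-1)^m$.

Suppose that $\chi|_{I_s}\ne1$. Then $L=SL_{mq}$ and $k=0$. We have
$g^m\exp(\pi\bi h)=(-1)^{(m-1)(q-1)}=1$. So $R$ has $m$ distinct roots, all
satisfying $\tau^m=1$. Hence $R=z^m-1$.

By~\cite{X2}, the group $W_\chi$ is generated by reflections, and
$s\in W_\chi$ if and only if $\chi|_{I_s}=1$. The relations $\sigma^m=1$ show
that $B_W^\chi$ acts on $\cM_\chi^\chi$ through $B_{W_\chi}$. The relations
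$(\sigma-1)^m=0$ show that it acts through $\cH_{W_\chi,\Phi_1^m}$. The module
$\cM_\chi^\chi$ is cyclic of dimension $|W_\chi|$, so it is free of rank one.

\subsection{Type $(E_7,4)$}
Here $G_b=\Spin_8\times SL_2$, and we discard the second factor. We have
$\C^8=\C^3\perp\C^5$, where $n$ is regular in $\mathfrak{so}_3$ and
$H_b=\Spin_5$. The automorphism $\theta$ is induced by an orthogonal map with
eigenvalues $(1,\bi,-\bi)$ on $\C^3$ and $\pm(1,1,\bi,-\bi,-1)$ on $\C^5$. The
lower sign would give $r=2$ for $G_b$, so the upper sign holds. Thus the
$\bi^j$-eigenspaces $V_0,V_1,V_2,V_3$ have dimensions $3,2,1,2$.

The group $G_{b,0}$ is a double cover of $GL(V_3)\times SO(V_0)$, and
$\fg_{b,1}$ consists of the pairs $(v,X)\in V_3\oplus\Hom(V_3,V_0)$. Let $Q$
be the quadratic form on $V_3$ obtained by pulling back that of $V_0$ along
$X$. The fundamental invariant is $f=Q(v)$.

Take a generic $\lambda$ whose weights are close to $(0,-\frac54)$ on $V_3$
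and to $(\frac12,0,-\frac12)$ on $V_0$. Then $L$ is a torus of rank $3$. The
complex $\cI_\xi^-$ is the direct image of the constant sheaf on
\[
\{(v,X,\ell,\ell')\mid \ell\subset V_3\text{ a line},\
\ell'\subset V_0\text{ an isotropic line},\ X\ell\subset\ell'\}.
\]
Where $Q$ is nondegenerate, this is the double cover given by the two
isotropic lines of $Q$. So its sign local system $V$ defines a character sheaf
with $k=3$.

Restrict this cover to the elements $y+n$ with $y\in\mathfrak h_{b,1}$
regular semisimple. Then $v\in\C^5$. Let $u\in V_3\cap\C^3$ satisfy $Q(u)=1$.
The two isotropic lines are spanned by the vectors $\alpha u+v$ with
$\alpha^2=-f$. The coordinate $\alpha$ is invariant under $H_{b,0}$. Hence
$I_s$ acts trivially on $V$, and $\sigma$ acts by $-1$. The two other elements
of $Z(\Spin_4)=I\cap\Spin_8$ act by $-1$ on $\C^3$, so they exchange the two
lines. Therefore $Z(\Spin_4)$ acts on $V$ by $\sgn\boxtimes\sgn$, which is the
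restriction of $\chi$.

Corollary~\ref{cor-one} now gives $R=(z+1)^4$. The character $\chi$ is trivial
on each $I_s$, hence on $I_H$, so $W_\chi=W=G_8$. As before, we conclude that
$\cM_\chi^\chi\cong\cH_{G_8,\Phi_2^4}$.

\section{Unstable gradings with \texorpdfstring{$r=1$}{r=1}}\label{sec-one}

By~\eqref{eq-gen} and Corollary~\ref{cor-one},
\begin{equation}\label{eq-count}
R_\chi=\prod_\xi(z-\tau(\xi))^{1+k(\xi)},\qquad
\sum_\xi(1+k(\xi))=m/\delta .
\end{equation}
Here $\xi$ runs over certain spiral data. Their values $\tau(\xi)$ are
pairwise distinct, and $\omega_\xi=\chi$ on $Z_G^\theta$.

The data with $k=0$ that occur are read off from Table~\ref{tab-zero}. A datum
of our grading must have $r=1$. Conversely, an entry with $r=1$ defines a
grading that affords a cuspidal character sheaf. By~\S\ref{ssec-list} this
grading is ours. So the entry occurs in~\eqref{eq-count}, for the unique
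$\chi$ with its central character. The dual local system then occurs as well,
with $\tau$ inverted.

For $E_7$ and $E_8$, the groups $L$ are given by the proper subdiagrams of the
extended Dynkin diagram. Table~\ref{tab-blocks} lists those that carry a
cuspidal local system, see~\cite{L1} and~\cite[\S7]{L3}. In it, $T$ denotes a
maximal torus.

\begin{table}[H]
\centering\footnotesize
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|ccccccccccc}
\hline\hline
$E_8$:\quad $L$&$T$&$A_1^4$&$A_2^3$&$A_3^2A_1$&$E_8$&$D_8$&$E_7A_1$&$E_6A_2$&$D_5A_3$&$A_4^2$&$A_5A_2A_1$\\\hline
$1+k$&9&5&3&2&1&1&1&1&1&1&1\\
order of $\tau$&1&2&3&4&1&1&2&3&4&5&6\\\hline\hline
\end{tabular}

\medskip
\begin{tabular}{l|cccc|cccc}
\hline\hline
&\multicolumn{4}{c|}{$\omega_\xi|_{Z_G}=1$}&\multicolumn{4}{c}{$\omega_\xi|_{Z_G}=\kappa$}\\
$E_7$:\quad $L$&$T$&$A_1^4$&$A_2^3$&$A_3^2A_1$&$A_1^3$&$A_3^2$&$E_7$&$A_5A_2$\\\hline
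$1+k$&8&4&2&1&5&2&1&1\\
order of $\tau$&1&2&3&4&1 or 2&4&1 or 2&3 or 6\\\hline\hline
\end{tabular}
\medskip
\caption{Spiral data in $E_8$ and $E_7$}\label{tab-blocks}
\end{table}

By~\eqref{eq-tau} we have $\tau^{2m}=1$ in both types. In $E_8$ we have
$\tau^m=1$ unless $L=A_3^2A_1$. Indeed, $\exp(\pi\bi h)$ acts by $(-1)^4$ for
$L=A_1^4$, and it is the identity in all the remaining cases.

\subsection{Type $({}^2E_6,10)$}
The group $L$ is given by a proper subset $J$ of the twisted affine diagram,
whose labels are $1,2,3,2,1$. We have $k=4-|J|$, and the order of
$Z(L)/Z(L)^0$ is the greatest common divisor of the labels outside $J$. If
$|J|=1$ or $2$, then $L/Z(L)^0$ is adjoint of type $A_1$, $A_1^2$, $A_2$ or
$B_2$. These groups have no cuspidal local systems. So $1+k\in\{5,2,1\}$.

The order of $\tau$ is at most $3$. As $g^5\in Z_G^\theta=1$, it divides $10$
by~\eqref{eq-tau}. So~\eqref{eq-count} has at most two terms. They add up to
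$5$, so $L$ is a torus and $R_\chi=\Phi_1^5$.

\subsection{Types $(E_7,8)$, $(E_7,10)$, $(E_7,12)$}\label{ssec-e7}
Suppose first that $\chi$ is trivial on $Z_G$, so that $m=8$ or $10$. Then
$\tau$ cannot have order $3$. The possible roots are $1,-1,\bi,-\bi$, with
multiplicities $8,4,1,1$. The only way to reach degree $8$ is
$R_\chi=\Phi_1^8$. The only way to reach degree $10$ is
$R_\chi=\Phi_1^8\Phi_4$.

Suppose now that $\chi|_{Z_G}=\kappa$, so that $m=10$ or $12$. The data with
$k>0$ offer the roots $1,-1,\bi,-\bi$, with multiplicities $5,5,2,2$. If
$m=10$, no datum with $k=0$ has this central character, by
Table~\ref{tab-zero}. Hence $R_\chi=\Phi_1^5\Phi_2^5$.

If $m=12$, the data with $k=0$ have $L=A_5A_2$. Choose one of them, and take
$g=t\exp(\pi\bi h/12)$, where $t\in Z(L)\cong\mu_6$ is the lift of
$\theta_\lambda$ of order $6$. Then these data contribute $\Phi_6$ or
$\Phi_3\Phi_6$. The latter is impossible, because no subsum of $5,5,2,2$
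equals $8$. Hence $R_\chi=\Phi_1^5\Phi_2^5\Phi_6$.

\begin{remark}
The last result can be checked by the method of~\cite{VX2}. The Kac diagram of
$(E_7,12)$ has zeros at $\alpha_4$ and $\alpha_6$, and its semi-invariants
have the same form as those of the stable grading of $E_8$ of order $20$
in~\cite[\S7]{X2}. In the notation used there, the invariant is
$x_0x_1^2f_3^2f_4f_6$, and $\chi$ is the monodromy of $(f_4f_5)^{1/2}$. The
formulas given there yield $b_{\exp}(z)=(z-1)^2(z+1)(z^2-1)^3(z^3+1)$, which
equals $\Phi_1^5\Phi_2^5\Phi_6$.
\end{remark}

\subsection{Types $(E_8,9)$, $(E_8,12)$, $(E_8,14)$, $(E_8,18)$}
If $m=9$, every root is a cube root of unity. The terms of~\eqref{eq-count}
with $L\ne T$ then add up to at most $1+3+3<9$. Hence $R_\chi=\Phi_1^9$.

If $m=12$, the data with $k=0$ have $L=E_7A_1$ or $A_5A_2A_1$, and they
contribute $\Phi_2\Phi_6$. The root $-1$ is now used, so $L=A_1^4$ does not
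occur. The remaining degree $9$ is a subsum of $9,3,3,2,2$. Hence
$R_\chi=\Phi_1^9\Phi_2\Phi_6$.

If $m=14$, there are no data with $k=0$, and $\tau$ cannot have order $3$. So
$14$ is a subsum of $9,5,2,2$. Hence $R_\chi=\Phi_1^9\Phi_2^5$.

If $m=18$, the data with $k=0$ have $L=E_6A_2$ or $A_5A_2A_1$, and they
contribute $\Phi_3\Phi_6$. The roots of order $3$ are now used, so $L=A_2^3$
does not occur. The remaining degree $14$ is a subsum of $9,5,2,2$. Hence
$R_\chi=\Phi_1^9\Phi_2^5\Phi_3\Phi_6$.

All rows of Table~\ref{tab-main} are now established, and
Theorem~\ref{thm-main} is proved.\qed

\end{document}
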